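# On Sharp Convergence Rates of Cyclic Block Coordinate Descent-type Methods for Strongly Convex Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the worst-case iteration complexity of cyclic block coordinate descent-type methods for strongly convex composite minimization with $p$ blocks. Bounds with a $\log^2 p$ dependence on $p$ were available for quadratic losses, while the bounds for general losses were linear in $p$. We prove a logarithmic bound for every convex loss with a Lipschitz gradient. We also replace $p$ by the effective number of blocks $\nu=\sum_jL_j/L\le p$, where $L$ and $L_j$ are the global and blockwise Lipschitz constants. This improves the known bounds even for quadratics. The main tool is a triangular truncation inequality for nonlinear Lipschitz maps, which has the same leading constant $1/\pi$ as the inequality for matrices. For equal block constants, we prove matching lower bounds, for both gradient updates and exact block minimization. They match up to an absolute constant for all parameter values, and with the exact leading constant when the effective number of blocks is large.

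## 1. Introduction

We study the problem

$$\min_{x\in\mathbb R^d}\ \mathcal F(x)=\mathcal L(x)+\sum_{j=1}^p\mathcal R_j(x_j),\tag{1}$$

where $x=(x_1,\dots,x_p)$ is split into $p\ge2$ blocks, $\mathcal L$ is a smooth convex loss, and the convex penalties $\mathcal R_j$ may be nonsmooth. Penalized least squares has a quadratic loss. Penalized logistic and multinomial regression do not.

Two cyclic methods are in common use. In one iteration, the cyclic block coordinate minimization (CBCM) method computes, for $j=1,\dots,p$,

$$x_j^{(t+1)}=\operatorname*{argmin}_{u}\ \mathcal L\big(x^{(t+1)}_{1:(j-1)},u,x^{(t)}_{(j+1):p}\big)+\mathcal R_j(u).\tag{2}$$

The cyclic block coordinate gradient descent (CBCGD) method, with step parameters $\eta_j$, computes instead

$$x_j^{(t+1)}=\operatorname*{argmin}_{u}\ \big\langle\nabla_j\mathcal L\big(x^{(t+1)}_{1:(j-1)},x^{(t)}_{j:p}\big),u\big\rangle+\frac{\eta_j}2\|u-x_j^{(t)}\|^2+\mathcal R_j(u).\tag{3}$$

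Let $L$ and $L_j$ be the global and blockwise Lipschitz constants of $\nabla\mathcal L$, and let $\mu$ and $\mu_j$ be the strong convexity constants of $\mathcal F$ and $\mathcal R_j$. Put $\kappa=L/\mu$ and $L^\mu_{\min}=\min_j(L_j+\mu_j)$, and let $d_{\max}$ be the largest block size.

Beck and Tetruashvili (2013) obtained complexity bounds for CBCGD that grow linearly in $p$. Building on Sun and Hong (2015), Li et al. (2016) proved that CBCGD with $\eta_j=L_j$ reaches accuracy $\epsilon$ within

$$\mathcal O\left(\frac{L^2\log^2(pd_{\max})}{\mu L^\mu_{\min}}\log\frac1\epsilon\right)\quad\text{or}\quad\mathcal O\left(\frac{pLL_{\max}}{\mu L_{\min}^\mu}\log\frac1\epsilon\right)\tag{4}$$

iterations. The first bound is for quadratic $\mathcal L$ and the second for general $\mathcal L$. The logarithm comes from the norm of triangular truncation of the Hessian (Angelos et al., 1992), an argument that needs the Hessian to be constant.

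For linear systems, the logarithmic bound goes back to Oswald (1994), who also gave examples in which the logarithm is needed. Oswald and Zhou (2015) replaced the dimension by the rank. Yu and Diakonikolas (2026) sharpened this rank bound for the Kaczmarz method and gave instance-dependent characterizations of its rate. Sun and Ye (2016) proved lower bounds for quadratics which, in terms of $L/L_j$ and $\kappa$, leave a gap of $\log^2p$.

Beyond quadratics, the worst-case bounds we know of remain polynomial in $p$. This includes the analyses based on Mahalanobis-type Lipschitz constants (Song and Diakonikolas, 2021; Cai et al., 2022) and on performance estimation (Kamri et al., 2025). For randomly permuted orders, the tight complexity was recently found by Li and Sun (2026), by an argument that relies on the randomness of the order.

We show that the loss need not be quadratic, and we identify the correct argument of the logarithm. Define

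$$\nu=\frac1L\sum_{j=1}^pL_j\in[1,p],\qquad\nu'=\min\{\nu,\ p/\kappa\}.$$

For a quadratic with Hessian $A$ and scalar blocks, $\nu=\operatorname{tr}(A)/\|A\|\le\operatorname{rank}(A)$. For every convex $\mathcal L$, Theorem 6 bounds the complexity of CBCGD with $\eta_j=L_j$ by

$$\left\lceil\left(1+\frac{L^2\big(3+\frac1{2\pi}\log\nu\big)^2}{\mu L^\mu_{\min}}\right)\log\frac{\mathcal F(x^{(0)})-\mathcal F(x^*)}{\epsilon}\right\rceil.\tag{5}$$

Theorem 3 of Li et al. (2016) is the same statement for quadratic $\mathcal L$, with $16\log^2(3pd_{\max})$ in place of $(3+\frac1{2\pi}\log\nu)^2$. Table 1 compares all cases.

Theorem 8 shows that (5) is sharp. If $L_j=\ell$ and $\mu_j=\mu\le L$ for all $j$, then as $\nu\to\infty$ the worst-case number of iterations for relative accuracy $\epsilon$ is, up to rounding,

$$(1+o(1))\,\frac{L^2\log^2\nu}{4\pi^2\mu(\ell+\mu)}\,\log\frac1\epsilon .$$

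The lower bound is attained by quadratics. So, to leading order, general losses and nonsmooth penalties are no harder for these methods than quadratic ones.

**Table 1.** Order of the coefficient of $\log(1/\epsilon)$ when $\mu_j=\mu$, omitting an additive 1. The penalty may be nonsmooth, and CBCGD uses $\eta_j=L_j$. The last column is tight for equal $L_j$.

| Method | $\mathcal L$ | Li et al. (2016) | This paper |
|---|---|---|---|
| CBCGD | Quadratic | $\dfrac{L^2\log^2(pd_{\max})}{\mu L^\mu_{\min}}$ | $\dfrac{L^2\log^2(e\nu)}{\mu L^\mu_{\min}}$ |
| CBCGD | General convex | $\dfrac{pLL_{\max}}{\mu L^\mu_{\min}}$ | $\dfrac{L^2\log^2(e\nu)}{\mu L^\mu_{\min}}$ |
| CBCM | Quadratic | $\kappa^2\log^2(pd_{\max})$ | $\min\{p\kappa,\ \kappa^2\log^2(e+\nu')\}$ |
| CBCM | General convex | $pLL_{\max}/\mu^2$ | $\min\{p\kappa,\ \kappa^2\log^2(e+\nu')\}$ |

Section 2 fixes the assumptions. Section 3 proves the upper bounds and states the lower bounds, and Section 4 discusses their scope. The lower bounds are proved in Appendix A.

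## 2. Notations and Assumptions

Norms are Euclidean and logarithms are natural. We write $G_j$ for the $j$-th block of a map $G$, and $\Delta_t=\mathcal F(x^{(t)})-\mathcal F(x^*)$, where $x^*$ minimizes $\mathcal F$. We always take $\mathcal F(x^{(0)})<\infty$.

**Assumption 1.** *$\mathcal L$ is convex and differentiable, and $\nabla\mathcal L$ is $L$-Lipschitz. Each $\nabla_j\mathcal L$ is $L_j$-Lipschitz in $x_j$, with $L_j>0$. Moreover, $L_{\max}:=\max_jL_j\le L\le\sum_jL_j$.*

The last condition is a normalization, which the smallest valid constants satisfy (Nesterov, 2012).

**Assumption 2.** *Each $\mathcal R_j$ is proper, closed and $\mu_j$-strongly convex, with $\mu_j\ge0$. The objective $\mathcal F$ is $\mu$-strongly convex, with $\mu>0$.*

This covers the strongly convex penalties of Li et al. (2016). It also covers smooth strongly convex minimization, by taking $\mathcal R_j=0$.

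We use four standard facts. For all $x,y$,

$$\mathcal L(y)-\mathcal L(x)-\langle\nabla\mathcal L(x),y-x\rangle\ge\tfrac1{2L}\|\nabla\mathcal L(y)-\nabla\mathcal L(x)\|^2,\tag{6}$$

$$\nabla\mathcal L-\tfrac L2\,\mathrm{Id}\ \text{ is }\tfrac L2\text{-Lipschitz},\tag{7}$$

$$\|\nabla_j\mathcal L(y)-\nabla_j\mathcal L(x)\|^2\le L_jL\|y-x\|^2,\tag{8}$$

$$\mathcal F(x)-\mathcal F(x^*)\le\tfrac1{2\mu}\|r\|^2\quad\text{for all }r\in\partial\mathcal F(x).\tag{9}$$

Inequality (6) is in Nesterov (2004, Theorem 2.1.5). Adding it to its copy with $x$ and $y$ exchanged, and completing the square, gives (7). For (8), let $\psi(y)$ be the left side of (6). Then $0\le\psi(y)\le\frac L2\|y-x\|^2$, and a gradient step on block $j$ lowers the nonnegative function $\psi$ by at least $\|\nabla_j\psi(y)\|^2/(2L_j)$. Inequality (9) follows by minimizing the quadratic lower bound given by strong convexity.

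Given two points $x$ and $x^+$, usually consecutive iterates, we write

$$h=x^+-x,\qquad y^j=(x^+_{1:j},\,x_{(j+1):p}),\quad j=0,\dots,p.$$

Thus $y^0=x$ and $y^p=x^+$. Finally, for $\omega\ge1$ we set

$$\Lambda(\omega)=L\Big(2+\frac{\log\omega}{2\pi}\Big).$$

## 3. Improved Convergence Analysis

We keep the three steps of Sun and Hong (2015) and Li et al. (2016):

1. Bound the descent in one iteration from below.
2. Bound the remaining optimality gap from above.
3. Combine the two bounds.

The dependence on $p$ enters in the second step, so we first develop the inequality needed there.

### 3.1 Triangular Truncation of Nonlinear Maps

Let $\alpha_k=4^{-k}\binom{2k}k$ be the Taylor coefficients of $(1-z)^{-1/2}$. Let $\gamma_n=\sum_{k=0}^{n-1}\alpha_k^2$, with $\gamma_0=0$. Wallis' inequality $\alpha_k^2\le1/(\pi k)$ and the bound $\sum_{k=1}^{n-1}1/k\le\log(2n-1)$ give

$$\gamma_n\le1+\tfrac1\pi\log(2n-1),\qquad n\ge1.\tag{10}$$

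The next lemma is of Rademacher–Menshov type (see Bednorz, 2006, for the classical inequality and its bisection proof). Our proof uses the square root of the triangular all-ones matrix, a classical device for linear triangular truncation (Bennett, 1977). The additional observation is that the resulting quadratic form is a nonnegative combination of squared distances, so that linearity is not needed.

**Lemma 1.** *Let $u_0=0$ and $u_1,\dots,u_n\in\mathbb R^d$ satisfy $\|u_a-u_b\|^2\le\sum_{a<k\le b}c_k^2$ for all $0\le a<b\le n$. Let $P_1,\dots,P_n$ be orthogonal projections onto mutually orthogonal subspaces. Then*

$$\sum_{a=1}^n\|P_au_a\|^2\le\gamma_n^2\sum_{k=1}^nc_k^2.$$

**Proof.** Let $J$ be the $n\times n$ lower shift matrix and $C=\sum_{k\ge0}\alpha_kJ^k$. Then $C^2=(I-J)^{-1}$ is the lower triangular all-ones matrix. Every row and column of $C$ has squared norm at most $\gamma_n$. Moreover,

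$$E:=C^{-1}=(I-J)C=I-\sum_{k\ge1}\beta_kJ^k,\qquad\beta_k=\alpha_{k-1}-\alpha_k=\frac{\alpha_{k-1}}{2k}.$$

Both sequences $(\alpha_k)$ and $(\beta_k)$ are positive and decreasing, and $\sum_k\beta_k\le1$.

Put $Q=E^\top E$. For $a<b$,

$$Q_{ab}=-\beta_{b-a}+\sum_{k=1}^{n-b}\beta_k\beta_{b-a+k}\le0.$$

Since $E\mathbf 1=(\alpha_0,\dots,\alpha_{n-1})^\top$, the row sums of $Q$ satisfy

$$(Q\mathbf 1)_a=\alpha_{a-1}-\sum_{k=1}^{n-a}\beta_k\alpha_{a-1+k}\ge0.$$

Define $w_k=\sum_aE_{ka}u_a$. Then

$$\sum_{k=1}^n\|w_k\|^2=\sum_{a=1}^n(Q\mathbf 1)_a\|u_a-u_0\|^2+\sum_{1\le a<b\le n}(-Q_{ab})\|u_a-u_b\|^2,\tag{11}$$

and every coefficient on the right is nonnegative.

Let $\tilde u_0=0$, and let $\tilde u_a=(c_1,\dots,c_a,0,\dots,0)$ be the $a$-th row of $C^2\operatorname{diag}(c)$. These vectors satisfy the hypothesis with equality. Replacing $u$ by $\tilde u$ therefore cannot decrease (11), and so

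$$\sum_k\|w_k\|^2\le\|EC^2\operatorname{diag}(c)\|_F^2=\|C\operatorname{diag}(c)\|_F^2\le\gamma_n\sum_kc_k^2.$$

Finally, $u_a=\sum_kC_{ak}w_k$. By the Cauchy–Schwarz inequality and the orthogonality of the subspaces,

$$\sum_a\|P_au_a\|^2\le\gamma_n\sum_a\sum_k\|P_aw_k\|^2\le\gamma_n\sum_k\|w_k\|^2.\qquad\blacksquare$$

**Theorem 2.** *Let $G:\mathbb R^d\to\mathbb R^d$ be $M$-Lipschitz. For all $x,x^+$,*

$$\sum_{j=1}^p\|G_j(y^p)-G_j(y^j)\|^2\le\gamma_{p-1}^2M^2\|h\|^2,\qquad\sum_{j=1}^p\|G_j(y^p)-G_j(y^{j-1})\|^2\le\gamma_p^2M^2\|h\|^2.$$

**Proof.** Take $u_a=G(y^p)-G(y^{p-a})$ and $c_k=M\|h_{p-k+1}\|$. The hypothesis of Lemma 1 holds because the blocks of $h$ are orthogonal. For the first inequality, take $n=p-1$ and let $P_a$ project onto block $p-a$. For the second, take $n=p$ and let $P_a$ project onto block $p-a+1$. ∎

For linear $G$, Theorem 2 is the usual bound on triangular truncation, whose best constant is $\frac1\pi\log p+\mathcal O(1)$ (Angelos et al., 1992). By (10), the leading constant in Theorem 2 is therefore optimal.

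For the gradient of a convex function, we can halve this constant and replace $p$ by $\nu$.

**Lemma 3.** *Suppose that Assumption 1 holds, and let $x,x^+$ be arbitrary.*

*(a) Partition $\{1,\dots,p\}$ into $N$ groups of consecutive indices, and let $\bar\jmath$ be the last index in the group of $j$. Then*

$$\Big(\sum_j\|\nabla_j\mathcal L(y^p)-\nabla_j\mathcal L(y^{\bar\jmath})\|^2\Big)^{1/2}\le\frac L2\gamma_{N-1}\|h\|.$$

*(b) For any choice of $k(j)\in\{j-1,j\}$,*

$$\Big(\sum_j\|\nabla_j\mathcal L(y^p)-\nabla_j\mathcal L(y^{k(j)})\|^2\Big)^{1/2}\le\Lambda(\nu)\|h\|.$$

**Proof.** (a) The case $N=1$ is trivial. Otherwise, note that $y^p$ and $y^{\bar\jmath}$ agree in block $j$. We may thus replace $\nabla\mathcal L$ by $G=\nabla\mathcal L-\frac L2\mathrm{Id}$. Now use (7) and the first inequality of Theorem 2, treating each group as one block.

(b) Form groups from left to right, making each group $I$ as long as possible subject to $\sum_{j\in I}L_j\le L$. Any two consecutive groups have total weight greater than $L$. Hence $N-1\le2\lfloor N/2\rfloor\le2\nu$, and (10) gives $\gamma_{N-1}\le1+\frac1\pi\log(4\nu)$.

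For $j\in I$, the points $y^{\bar\jmath}$ and $y^{k(j)}$ differ only in blocks belonging to $I$. By (8),

$$\sum_j\|\nabla_j\mathcal L(y^{\bar\jmath})-\nabla_j\mathcal L(y^{k(j)})\|^2\le\sum_I\Big(\sum_{j\in I}L_j\Big)L\sum_{k\in I}\|h_k\|^2\le L^2\|h\|^2.$$

Part (a) and the triangle inequality now give the claim, since

$$\frac L2\Big(1+\frac{\log(4\nu)}\pi\Big)+L\le\Lambda(\nu).\qquad\blacksquare\tag{12}$$

### 3.2 General Nonsmooth Minimization

We begin with CBCGD. Let $\eta_{\min}$ and $\eta_{\max}$ be the smallest and largest step parameters, and define

$$\sigma=\min_j(2\eta_j-L_j+\mu_j),\qquad\Gamma=\sqrt{\Lambda(\nu)^2+\eta_{\min}^2}+\eta_{\max}-\eta_{\min}.$$

Write $x=x^{(t)}$ and $x^+=x^{(t+1)}$. The optimality condition for (3) is

$$\xi_j:=-\nabla_j\mathcal L(y^{j-1})-\eta_jh_j\in\partial\mathcal R_j(x_j^+).\tag{13}$$

The descent estimate is standard.

**Lemma 4.** *Under Assumptions 1 and 2, $\mathcal F(x)-\mathcal F(x^+)\ge\frac\sigma2\|h\|^2$.*

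**Proof.** Blockwise smoothness and (13) give

$$\mathcal L(y^{j-1})-\mathcal L(y^j)\ge-\langle\nabla_j\mathcal L(y^{j-1}),h_j\rangle-\tfrac{L_j}2\|h_j\|^2,$$

$$\mathcal R_j(x_j)-\mathcal R_j(x_j^+)\ge\langle\nabla_j\mathcal L(y^{j-1}),h_j\rangle+\big(\eta_j+\tfrac{\mu_j}2\big)\|h_j\|^2.$$

Add the two inequalities and sum over $j$. ∎

The optimality gap is controlled through a subgradient at the new iterate.

**Lemma 5.** *Under Assumptions 1 and 2, there is $r\in\partial\mathcal F(x^+)$ with $\|r\|\le\Gamma\|h\|$.*

**Proof.** Take $r=\nabla\mathcal L(x^+)+\xi$. Then $r_j=w_j-\eta_jh_j$, where $w_j=\nabla_j\mathcal L(y^p)-\nabla_j\mathcal L(y^{j-1})$. Lemma 3(b) gives $\|w\|\le\Lambda(\nu)\|h\|$. By convexity,

$$\langle\nabla\mathcal L(y^p),h\rangle\ge\mathcal L(y^p)-\mathcal L(y^0)\ge\sum_j\langle\nabla_j\mathcal L(y^{j-1}),h_j\rangle,$$

so $\langle w,h\rangle\ge0$. It follows that $\|w-\eta_{\min}h\|^2\le(\Lambda(\nu)^2+\eta_{\min}^2)\|h\|^2$. The vectors $r$ and $w-\eta_{\min}h$ differ by at most $(\eta_{\max}-\eta_{\min})\|h\|$ in norm. ∎

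**Theorem 6.** *Suppose that Assumptions 1 and 2 hold and $\eta_j\ge L_j$ for all $j$. Put $K=\Gamma^2/(\mu\sigma)$. Then CBCGD satisfies*

$$\Delta_{t+1}\le\Big(1-\frac1{1+K}\Big)\Delta_t\quad\text{for all }t\ge0.\tag{14}$$

*For $0<\epsilon<\Delta_0$, it therefore reaches $\Delta_t\le\epsilon$ within $\lceil(1+K)\log(\Delta_0/\epsilon)\rceil$ iterations. In particular,*

$$K\le\frac{L^2\big(3+\frac1{2\pi}\log\nu\big)^2}{\mu L^\mu_{\min}}\ \text{ if }\eta_j=L_j,\qquad K\le\frac{4\kappa}3\Big(2+\frac{\log\nu}{2\pi}\Big)\ \text{ if }\eta_j=\Lambda(\nu).$$

**Proof.** By (9) and Lemmas 4 and 5,

$$\Delta_{t+1}\le\frac{\Gamma^2}{2\mu}\|h\|^2\le K(\Delta_t-\Delta_{t+1}),$$

which is (14). If $\eta_j=L_j$, then $\sigma=L^\mu_{\min}$ and $\Gamma\le\Lambda(\nu)+L$. If $\eta_j=\Lambda(\nu)$, then $\Gamma^2=2\Lambda(\nu)^2$ and $\sigma\ge2\Lambda(\nu)-L\ge\frac32\Lambda(\nu)$. ∎

For CBCM we use two descent estimates together. The second one, in terms of gradient differences, follows Hong et al. (2017).

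**Theorem 7.** *Under Assumptions 1 and 2, CBCM satisfies (14) with*

$$K=\begin{cases}(p-1)\kappa,&p<\kappa,\\[2pt]\kappa^2\big(2+\frac1{2\pi}\log\nu'\big)^2,&p\ge\kappa.\end{cases}$$

**Proof.** **Successive descent.** The optimality condition for (2) is $-\nabla_j\mathcal L(y^j)\in\partial\mathcal R_j(x_j^+)$. Put $\delta=\mathcal F(x)-\mathcal F(x^+)$ and $g^k=\nabla\mathcal L(y^k)-\nabla\mathcal L(y^{k-1})$.

Since $y^k$ minimizes a $\mu$-strongly convex function over block $k$, we have $\mathcal F(y^{k-1})-\mathcal F(y^k)\ge\frac\mu2\|h_k\|^2$. Adding (6) at the base point $y^k$ to the subgradient inequality for $\mathcal R_k$ also gives $\mathcal F(y^{k-1})-\mathcal F(y^k)\ge\frac1{2L}\|g^k\|^2$. Summing over $k$,

$$\|h\|^2\le\frac{2\delta}\mu,\qquad\sum_k\|g^k\|^2\le2L\delta.\tag{15}$$

**Optimality gap.** The vector with blocks $r_j=\nabla_j\mathcal L(y^p)-\nabla_j\mathcal L(y^j)$ lies in $\partial\mathcal F(x^+)$. Lemma 3(b) and (15) give

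$$\|r\|^2\le2\Lambda(\nu)^2\delta/\mu.\tag{16}$$

For a second bound, form $N=\lceil p/m\rceil$ groups of at most $m$ consecutive indices. By the Cauchy–Schwarz inequality and (15),

$$\sum_j\|\nabla_j\mathcal L(y^{\bar\jmath})-\nabla_j\mathcal L(y^j)\|^2=\sum_j\Big\|\sum_{j<k\le\bar\jmath}g^k_j\Big\|^2\le(m-1)\sum_k\|g^k\|^2\le2(m-1)L\delta.$$

The choice $m=p$ gives

$$\|r\|^2\le2(p-1)L\delta.\tag{17}$$

If $p\ge\kappa$, choose $m=\lceil\kappa\rceil$, so that $m-1\le\kappa$ and $N-1\le p/\kappa$. Lemma 3(a), (10) and the estimate (12) then give

$$\|r\|\le\Big(\frac L2\gamma_{N-1}+L\Big)\sqrt{2\delta/\mu}\le\Lambda(p/\kappa)\sqrt{2\delta/\mu}.\tag{18}$$

**Iteration complexity.** Use (17) if $p<\kappa$, and the better of (16) and (18) otherwise. In both cases (9) yields $\Delta_{t+1}\le K\delta=K(\Delta_t-\Delta_{t+1})$. ∎

Both proofs concern a single iteration. The order of the blocks may therefore change arbitrarily between iterations.

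### 3.3 Matching Lower Bounds

Fix $p\ge2$, $\mu>0$ and $0<\ell\le L\le p\ell$. Consider all problems that satisfy Assumptions 1 and 2 with $L_j=\ell$ and $\mu_j=\mu$, so that $\nu=p\ell/L$. For a given method and $t\ge1$, define

$$\rho_t=\sup\,(\Delta_t/\Delta_0)^{1/t},\qquad T_t=\frac1{1-\rho_t}.$$

The supremum is over these problems and all starting points $x^{(0)}\ne x^*$. Theorems 6 and 7 give $T_t\le1+K$. Conversely, if $T_t\ge1+K'$ for all $t$, then guaranteeing $\Delta_t\le\epsilon\Delta_0$ requires $t\ge K'\log(1/\epsilon)$.

**Theorem 8.** *Consider either CBCGD with a common step parameter $\eta\ge\ell$, for which*

$$K=\frac{\Lambda(\nu)^2+\eta^2}{\mu(2\eta-\ell+\mu)},$$

*or CBCM, with $K$ as in Theorem 7.*

*(a) There is an absolute constant $c>0$ such that $c(1+K)\le T_t\le1+K$ for all parameter values and all $t\ge1$.*

*(b) Suppose that $\mu\le L$. Then $1+(1-o(1))K\le T_t\le1+K$, as $\nu\to\infty$ for CBCGD and as $\nu'\to\infty$ for CBCM. The $o(1)$ is uniform in $t$ and in all other parameters.*

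*The lower bounds are attained by quadratic problems with scalar blocks that do not depend on $t$.*

The proof is in Appendix A. In the setting of part (b), $K$ is asymptotically minimized at $\eta=\Lambda(\nu)$. With the best common step parameter, the coefficient of $\log(1/\epsilon)$ for CBCGD is thus $(1+o(1))\frac{\kappa}{2\pi}\log\nu$. In particular, no common step parameter $\eta\ge\ell$ achieves the $\mathcal O(\kappa)$ coefficient of gradient descent.

### 3.4 Extensions to Nonstrongly Convex and Nonconvex Minimization

Lemmas 4 and 5 and inequality (17) do not use $\mu>0$. They give sublinear rates directly, without perturbing the objective.

**Corollary 9.** *Suppose that Assumption 1 holds and each $\mathcal R_j$ is proper, closed and convex. Suppose that every point of $\{\mathcal F\le\mathcal F(x^{(0)})\}$ is within distance $R$ of a minimizer. Then*

$$\Delta_t\le\frac{\max\{\Delta_0,\ 4\Theta R^2\}}{t+1}.$$

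*Here $\Theta=\Gamma^2/\sigma$ for CBCGD with $\eta_j\ge L_j$, and $\Theta=(p-1)L$ for CBCM, provided the minima in (2) are attained.*

**Proof.** In both cases some $r\in\partial\mathcal F(x^{(t+1)})$ satisfies $\|r\|^2\le2\Theta(\Delta_t-\Delta_{t+1})$. Convexity gives $\Delta_{t+1}\le R\|r\|$, and hence $\Delta_t\ge\Delta_{t+1}+\Delta_{t+1}^2/(2\Theta R^2)$.

Let $M=\max\{\Delta_0,4\Theta R^2\}$. If $\Delta_{t+1}>M/(t+2)$, then

$$\Delta_t>\frac M{t+2}\Big(1+\frac2{t+2}\Big)\ge\frac M{t+1}.$$

The claim follows by induction. ∎

For CBCGD, Corollary 9 extends the logarithmic bound of Sun and Hong (2015) from quadratic losses to all convex ones.

**Corollary 10.** *Let $\mathcal L$ be possibly nonconvex with an $L$-Lipschitz gradient. Let each $\mathcal R_j$ be proper, closed and convex, and let $\inf\mathcal F>-\infty$. Then CBCGD with $\eta_j=\eta:=\gamma_pL$ satisfies*

$$\min_{1\le k\le t}\operatorname{dist}\big(0,\partial\mathcal F(x^{(k)})\big)^2\le\frac{8\gamma_pL\,(\mathcal F(x^{(0)})-\inf\mathcal F)}t.$$

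**Proof.** The proof of Lemma 4 does not use convexity of $\mathcal L$. Since $\eta\ge L$, it gives a descent of at least $\frac\eta2\|h\|^2$. By Theorem 2 with $G=\nabla\mathcal L$, the vector $r$ in the proof of Lemma 5 satisfies $\|r\|\le2\eta\|h\|$. Combine the two bounds and sum over the iterations. ∎

## 4. Discussions

The separation between quadratic and general losses in (4) came from the analysis and not from the methods. The logarithm, on the other hand, is real, but its argument is $\nu$ and not $p$. When the blocks are so strongly coupled that $L$ is of order $\sum_jL_j$, it disappears. Theorem 6 uses $\mu$ only through (9), so it also holds under the Polyak–Łojasiewicz inequality, which covers singular least squares problems.

Our tightness results concern equal block constants and, for CBCGD, a common step parameter $\eta\ge\ell$. The upper bounds hold for unequal $L_j$, but we do not claim that they are optimal for each such profile. The exact leading constant is established only in the limits of Theorem 8(b), and we have not optimized the constant in Theorem 8(a). Bounds that use the particular problem and ordering, such as those of Yu and Diakonikolas (2026), can be smaller on individual instances.

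It is natural to ask whether Theorem 2 also removes the polynomial dependence on $p$ from the analysis of extrapolated and accelerated cyclic methods.

## Appendix A. The Tightness of the Iteration Complexity

For $1\le n\le p-1$, let $\theta_m=\pi(n+1-2m)/p$ for $m=0,\dots,n$. Consider the problem on $\mathbb R^p$, with scalar blocks, given by

$$\mathcal L(x)=\tfrac12x^\top Ax,\qquad\mathcal R_j(x_j)=\tfrac\mu2x_j^2,\qquad A_{jk}=\frac Lp\sum_{m=1}^ne^{\mathrm i\theta_m(j-k)}.\tag{19}$$

The frequencies $\theta_1,\dots,\theta_n$ are symmetric about zero and spaced by $2\pi/p$. Hence $A$ is real, and $A/L$ is an orthogonal projection of rank $n$. All diagonal entries of $A$ equal $a:=Ln/p$.

Problem (19) belongs to the class of Section 3.3 whenever $n\le\nu$. On this problem, CBCM coincides with CBCGD with $\eta=a$. For $n=1$ we recover the example of Sun and Ye (2016), and for $n=2$ the matrix $A$ is, up to scaling, the planar example of Oswald and Zhou (2017).

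Fix $\eta\ge a$. For complex $s$ with $|s|\le1$, define

$$q_m=e^{(2\pi\mathrm im+s)/p},\qquad\Phi(s)=\eta+\frac Lp\sum_{m=1}^n\frac1{q_m-1}.$$

Put $\phi=|\Phi(0)|$ and $\sigma_a=2\eta-a+\mu$.

**Lemma 11.** *Suppose that $\mu\le\min\{\phi/4,\ \phi^2/(3L)\}$. For every $t\ge1$, there is a starting point from which CBCGD on (19) satisfies*

$$\frac{\Delta_t}{\Delta_0}\ge\Big(1-\frac1{1+K'}\Big)^t,\qquad K'=\frac{\max\{\phi/2,\ \phi-L/3\}^2}{\mu\sigma_a}.$$

**Proof.** **A root of the characteristic equation.** Let $m'=\min\{m,p-m\}$ and $\zeta_m=(2\pi\mathrm im+s)/(2p)$. For $|s|\le1$,

$$|\sinh\zeta_m|\ge|\sin(\operatorname{Im}\zeta_m)|\ge\frac2\pi\cdot\frac{\pi m'-1/2}p\ge\frac{5m'}{3p}.$$

Consequently,

$$|\Phi'(s)|\le\frac L{4p^2}\sum_{m=1}^n\frac1{|\sinh\zeta_m|^2}\le\frac{9L}{100}\cdot\frac{\pi^2}3\le\frac L3.$$

On the disc $|s|\le4\mu/\phi\le1$, we thus have $|\Phi(s)-\Phi(0)|\le\min\{L/3,\ 4\phi/9\}$. Therefore

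$$|\Phi(s)|\ge\max\{\phi/2,\ \phi-L/3\},\qquad|\mu/\Phi(s)|\le2\mu/\phi\le1/2.\tag{20}$$

The principal logarithm satisfies $|\log(1+w)|\le2|w|$ for $|w|\le1/2$. So the continuous map $s\mapsto-\log(1+\mu/\Phi(s))$ sends this disc into itself. By Brouwer's theorem, it has a fixed point $s$. With $z=e^s$, the fixed-point equation becomes

$$(z-1)\Phi(s)+\mu z=0.\tag{21}$$

In particular, $z\ne1$.

**An eigenvector.** One iteration of CBCGD is the real linear map $x\mapsto x^+$ determined by

$$\sum_{k<j}A_{jk}x_k^++\sum_{k\ge j}A_{jk}x_k+\eta(x_j^+-x_j)+\mu x_j^+=0,\qquad j=1,\dots,p.\tag{22}$$

Let $v_j=e^{(\mathrm i\theta_0+s/p)j}$. Then $e^{\mathrm i\theta_m(j-k)}v_k=v_jq_m^{k-j}$ and $q_m^p=z$. Hence

$$z\sum_{k<j}q_m^{k-j}+\sum_{k\ge j}q_m^{k-j}=\sum_{k=0}^{p-1}q_m^k=\frac{z-1}{q_m-1}.$$

With $x=v$ and $x^+=zv$, the left side of (22) equals $v_j[(z-1)\Phi(s)+\mu z]$, which vanishes by (21). Thus $v$ is an eigenvector of the iteration, with eigenvalue $z$.

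**The rate.** Each coordinate update has the form $h_j=-\partial_j\mathcal F(y^{j-1})/(\eta+\mu)$. Since $\partial_j^2\mathcal F=a+\mu$, it lowers $\mathcal F$ by exactly $\frac{\sigma_a}2h_j^2$.

For $u\in\mathbb C^p$, put

$$\mathcal E(u)=\mathcal F(\operatorname{Re}u)+\mathcal F(\operatorname{Im}u)=\tfrac12u^*(A+\mu I)u.$$

Applying the descent identity to $\operatorname{Re}v$ and $\operatorname{Im}v$ gives

$$(1-|z|^2)\,\mathcal E(v)=\tfrac{\sigma_a}2|1-z|^2\|v\|^2.$$

Now $\mathcal E(v)\ge\frac\mu2\|v\|^2$, and $|1-z|=\mu|z|/|\Phi(s)|$ by (21). Together with (20), this gives

$$|z|^{-2}-1\le\frac{\mu\sigma_a}{|\Phi(s)|^2}\le\frac1{K'}.$$

Finally, $\mathcal E(z^tv)=|z|^{2t}\mathcal E(v)$ and $\min\mathcal F=0$. So at least one of $\operatorname{Re}v$ and $\operatorname{Im}v$ is a nonzero starting point with $\Delta_t/\Delta_0\ge|z|^{2t}$. ∎

**Proof of Theorem 8.** Only the lower bounds remain to be proved. For CBCM we set $\eta=a$ throughout. Since $1/(e^{\mathrm i\theta}-1)=-\frac12-\frac{\mathrm i}2\cot\frac\theta2$,

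$$\Phi(0)=\eta-\frac a2-\mathrm iS_n,\qquad S_n=\frac L{2p}\sum_{m=1}^n\cot\frac{\pi m}p.$$

Let $H_n=\sum_{m=1}^n1/m$, so that $H_n\ge\max\{1,\log(n+1)\}$. The function $1/u-\cot u$ increases on $(0,\pi/2]$, and so $\cot u\ge1/u-2/\pi$ there. For $n\le p/2$ it follows that

$$S_n\ge\frac L{2\pi}H_n-\frac a\pi\ge\frac L{2\pi}\big(\log(n+1)-1\big).\tag{23}$$

**Part (a).** Given $\omega\in[1,p]$, choose $n=\lfloor\min\{\omega,p/2\}\rfloor$. By (23), $\eta\ge a$ and the Cauchy–Schwarz inequality,

$$\eta+\frac L{2\pi}H_n\le2\Big(1+\frac1\pi\Big)\Big(\eta-\frac a2\Big)+S_n\le3\phi.$$

Since $n+1>\omega/2$, we have $4\pi+\log\omega\le15H_n$. Therefore

$$\phi\ge\frac L{6\pi},\qquad\eta+\Lambda(\omega)\le45\phi.\tag{24}$$

We choose $\omega\le\nu$ as follows.

- For CBCGD, take $\omega=\nu$. Since $\eta\ge\ell$, we have $\sigma_a\le2(2\eta-\ell+\mu)$.
- For CBCM with $p\ge\kappa$, take $\omega=\nu'$. Then $a\le\mu$, so $\sigma_a\le2\mu$.
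- For CBCM with $p<\kappa$, take $\omega=1$. Then $a=L/p>\mu$, so $\sigma_a\le2L/p$.

In each case (24) gives $K\le B\phi^2/(\mu\sigma_a)$, with $B=2\cdot45^2$.

If $\mu\le\phi/60$, the first inequality in (24) shows that Lemma 11 applies. It yields $T_t\ge1+K/(4B)$. If $\mu>\phi/60$, then $\sigma_a\ge\mu$ implies $K\le3600B$, and the trivial bound $T_t\ge1$ suffices.

**Part (b), CBCGD.** For large $\nu$, choose $n=\lfloor\nu-\nu/\log\nu\rfloor\le p-1$. Then $a=(1-o(1))\ell$. Since $2\eta-\ell+\mu\ge\ell$, it follows that $\sigma_a=(1+o(1))(2\eta-\ell+\mu)$.

The identity $\cot(\pi-u)=-\cot u$ gives $S_n=S_{p-1-n}$. The number $n^*=\min\{n,p-1-n\}$ satisfies $n^*\le p/2$ and $n^*+1\ge\nu/\log\nu$. Applying (23) to $n^*$,

$$S_n\ge\frac L{2\pi}(\log\nu-\log\log\nu-1)=(1-o(1))\Lambda(\nu).$$

Since $a\le L=o(\Lambda(\nu))$,

$$\phi-\frac L3\ge\sqrt{\eta^2+S_n^2}-L\ge(1-o(1))\sqrt{\eta^2+\Lambda(\nu)^2}.$$

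In particular $\phi/L\to\infty$. As $\mu\le L$, Lemma 11 applies for all large $\nu$, and it gives $K'\ge(1-o(1))K$.

**Part (b), CBCM.** For large $\nu'$, we have $p\ge\kappa$. Choose $n=\lfloor\nu'/\log\nu'\rfloor\le\min\{\nu,p/2\}$. Then $a\le\mu/\log\nu'$, so $\sigma_a=a+\mu=(1+o(1))\mu$. By (23),

$$\phi-\frac L3\ge S_n-\frac L3\ge(1-o(1))\Lambda(\nu').$$

Lemma 11 again applies, and it gives $K'\ge(1-o(1))\Lambda(\nu')^2/\mu^2=(1-o(1))K$. ∎
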